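\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fl}{fl}
\def\kk{{\mathbf{k}}}
\def\ZZ{{\mathbb{Z}}}
\def\FF{{\mathbb{F}}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\Db{{\mathbf D^b}}
\def\Dsg{\mathbf D_{\mathrm{sg}}}

\title{Stable $\infty$-categories of singularities\\ do not determine hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

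\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field of any positive characteristic, and in every sufficiently large dimension, we construct infinitely many pairwise non-isomorphic isolated hypersurface singularities whose categories of singularities are equivalent as stable $\infty$-categories. Even their Tjurina algebras are pairwise non-isomorphic. The equivalences are explicit and come from a non-additive functor, the $p$-th tensor power of a module with a twisted action.
\end{abstract}

\tableofcontents

\section{Introduction}

To a Noetherian ring $R$, Buchweitz \cite{Buc} and Orlov \cite{Orl04} attached the category of singularities $\Dsg(R)=\Db(\mathrm{mod}\,R)/\Perf(R)$. For a hypersurface it is the category of matrix factorizations, which is the algebraic side of mirror symmetry for Landau--Ginzburg models. A basic problem is to decide how much of $R$ this category remembers.

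The answer may depend on the structure that one keeps. In decreasing order of strength, $\Dsg(R)$ is a dg category, a stable $\infty$-category and a triangulated category. For the graded categories of invertible polynomials studied by Kravets, a full strong exceptional collection recovers the first structure from the last one (see \cite[Appendix~A]{Kra}). Ungraded categories of hypersurface singularities are $2$-periodic and have no exceptional objects, so that argument does not apply to them.

At the dg level, Hua and Keller \cite{HK} proved that a complex isolated hypersurface singularity is determined by its dimension and its category of singularities. They recover the Tjurina algebra as Hochschild cohomology and then apply the Mather--Yau theorem. Kalck \cite{Kal} deduced that Kn\"orrer periodicity accounts for all pairs of such singularities with equivalent dg categories. We study the next level, which is the one on which algebraic $K$-theory and topological Hochschild homology are defined.

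\begin{question*}
Is a complete isolated hypersurface singularity determined by its dimension and the stable $\infty$-category $\Dsg(R)$? Is it at least determined up to finitely many possibilities?
\end{question*}

\subsection{Main results}

We show that in every positive characteristic both answers are negative.

\begin{Theorem}\label{thm1}
Let $\kk$ be an algebraically closed field of characteristic $p>0$, and let $n\ge 2p+5$.
\begin{enumerate}
\item[(a)] There are complete isolated hypersurface singularities $R_\lambda$, $\lambda\in\kk^\times$, of dimension $n$ over $\kk$, such that all the stable $\infty$-categories $\Dsg(R_\lambda)$ are equivalent, while each isomorphism class of $\kk$-algebras contains $R_\lambda$ for only finitely many $\lambda$. The same finiteness holds for their Tjurina algebras.
\item[(b)] There are two such singularities of dimension $n$, one of them weighted homogeneous, which have equivalent stable $\infty$-categories of singularities and are not isomorphic even as abstract rings.
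\end{enumerate}
The equivalences can be chosen $\kk$-linear on the homotopy categories.
\end{Theorem}

The examples are purely inseparable covers of a smooth germ. Put $S=\kk[[x_1,\dots,x_n]]$, let $\mm$ be its maximal ideal, and for $W\in\mm$ write
$$R_W=S[z]/(z^p-W).$$
In Section~2 we attach to $W$ another power series $W^\sharp$ by solving a norm equation (see Definition~\ref{def:sharp}), and prove the following.

\begin{Theorem}\label{thm2}
Let $\kk$ be a perfect field of characteristic $p$ and let $W\in\mm^{p+1}$. If $R_W$ and $R_{W^\sharp}$ have isolated singularities, then there is an equivalence of stable $\infty$-categories
$$\Dsg(R_W)\simeq\Dsg(R_{W^\sharp}).$$
It preserves the residue field and is $\kk$-linear on the homotopy categories.
\end{Theorem}

If $W=\sum m_i$ is a form written as the sum of its terms, then the first essential difference between $W$ and $W^\sharp$ is the Witt vector carry
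\begin{equation}\label{eq:delta}
\delta(W)=\frac1p\Bigl(\bigl(\textstyle\sum m_i\bigr)^p-\sum m_i^p\Bigr).
\end{equation}
Here the right-hand side is read as a polynomial in the $m_i$ with integer coefficients. In Section~3 we find forms for which this term changes the singularity, and deduce Theorem~\ref{thm1}.

\begin{remark*}
The construction needs positive characteristic, and we claim nothing in characteristic zero. We have not tried to optimize the bound on $n$.
\end{remark*}

\subsection{Method of proof}

For a module $M$ of finite length, the space $M^{\otimes p}$ carries the cyclic permutation $\sigma$ and the operator $Z$, which is the sum of the actions of $z$ on the $p$ factors. We let $z$ act on $M^{\otimes p}$ by
$$U\sigma-1-Z,$$
where $U$ is a unit chosen so that the $p$-th power of this operator is the action of $W^\sharp$. The functor $M\mapsto M^{\otimes p}$ is not additive. However, all its cross terms turn out to be perfect modules, so it becomes exact in the category of singularities. We then check on the residue field that the induced functor is an equivalence.

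To tell the rings apart, we look at the $p$-th powers in their Tjurina algebras. These detect $\delta(W)$ modulo the Jacobian ideal and modulo $p$-th powers of forms.

\paragraph{Earlier work.}
The principle that a $p$-th tensor power becomes additive modulo induced modules goes back to Steenrod. It underlies Kaledin's noncommutative Cartier map \cite{Kd} and the Tate diagonal of Nikolaus and Scholze \cite[\S III.1]{NS}, and Lemma~\ref{lem:exact} uses the same filtration as these constructions. Combining two commuting operators into one is the idea behind Carlson's shifted subgroups \cite{Car}. Dugger and Shipley \cite{DS} discovered dg algebras which are equivalent as ring spectra without being quasi-isomorphic. In the other direction, Schlichting \cite{Sch} showed that the stable module categories of $\ZZ/p^2$ and $\FF_p[\varepsilon]/(\varepsilon^2)$ are equivalent as triangulated categories but can be distinguished by $K$-theory. No invariant of that kind distinguishes the categories in Theorem~\ref{thm1}.

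\section{An equivalence given by the tensor power}

This section proves Theorem~\ref{thm2}. In \S\ref{sec:prelim} we fix the notation. In \S\ref{sec:norm} we construct $W^\sharp$, and in \S\ref{sec:functor} we define the functor. In \S\ref{sec:exact} we show that it descends to the categories of singularities, and in \S\ref{sec:morphisms} we compute its action on morphisms.

\subsection{Preliminaries}\label{sec:prelim}

Throughout the section, $\kk$ is a perfect field of characteristic $p$ and unadorned tensor products are over $\kk$. We write $\fl R$ for the category of $R$-modules of finite length.

Let $W\in\mm^{p+1}$. The ring $R_W$ is a complete local hypersurface of dimension $n$. It is free over $S$ with basis $1,z,\dots,z^{p-1}$, and its singular locus is cut out by the partial derivatives of $W$. Since $S$ is regular, the module $R_W\otimes_S N$ is perfect for every finitely generated $S$-module $N$. In particular, the module
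$$\Lambda:=R_W/\mm R_W=\kk[z]/(z^p)$$
is perfect.

Let $\theta_1,\dots,\theta_n,\theta_z\in\Ext^1_{R_W}(\kk,\kk)$ be the classes of the modules $\kk[x_i]/(x_i^2)$ and $\kk[z]/(z^2)$, on which the remaining variables act by zero. Put
$$E_W=\bigoplus_{j\in\ZZ}\Hom_{\Dsg(R_W)}(\kk,\kk[j]).$$

\begin{lemma}[well-known]\label{lem:ext}
There is an element $\chi$ of degree $2$ such that
$$E_W=\begin{cases}\kk[\chi^{\pm1}]\otimes\bigwedge(\theta_1,\dots,\theta_n,\theta_z)&\text{if }p>2,\\ \kk[\theta_z^{\pm1}]\otimes\bigwedge(\theta_1,\dots,\theta_n)&\text{if }p=2.\end{cases}$$
In both cases every graded component has dimension $2^n$.
\end{lemma}
\begin{proof}
For a hypersurface, $\Ext^\bullet(\kk,\kk)$ is the Clifford algebra over $\kk[\chi]$ of the quadratic part of the equation \cite{Sj}. Morphisms in $\Dsg$ are obtained by inverting the periodicity operator $\chi$ (see \cite{Buc} or \cite[\S2.6.2]{Kra}). The quadratic part of $z^p-W$ is $0$ for $p>2$ and $z^2$ for $p=2$.
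\end{proof}

\subsection{The norm equation}\label{sec:norm}

Let $A$ be the power series ring over $\kk$ in the variables $x_j^{(i)}$, where $1\le j\le n$ and $1\le i\le p$, and let $\mm_A$ be its maximal ideal. For $f\in S$, let $f^{(i)}\in A$ be its copy in the $i$-th set of variables. Let $\sigma$ permute these sets cyclically, and put
$$\Tr a=\sum_{i=0}^{p-1}\sigma^i(a),\qquad \Nm a=\prod_{i=0}^{p-1}\sigma^i(a).$$
We use two continuous ring homomorphisms. The first is the $\kk$-linear restriction to the diagonal $A\to S$, $a\mapsto\bar a$, which sends $x_j^{(i)}$ to $x_j$. The second is
$$\varphi\colon S\to A^\sigma,\qquad \varphi(c)=c^p\ \text{ for }c\in\kk,\qquad \varphi(x_j)=x_j^{(1)}\cdots x_j^{(p)}.$$

\begin{lemma}\label{lem:tate}
We have $A^\sigma=\varphi(S)\oplus\Tr A$, and $\Nm a-\varphi(\bar a)\in\Tr A$ for every $a\in A$.
\end{lemma}
\begin{proof}
A monomial is either fixed by $\sigma$ or has a free orbit. The fixed monomials are the images under $\varphi$ of the monomials of $S$, and they have zero trace. Since $\kk$ is perfect, this gives the decomposition. It also shows that $\Tr A$ is closed.

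The mixed terms of $\Nm(a+b)$ are indexed by the proper non-empty subsets of $\ZZ/p$, which are permuted freely. Hence $\Nm$ is additive modulo $\Tr A$. For a scalar multiple $a$ of a monomial we have $\Nm a=\varphi(\bar a)$, and the second claim follows.
\end{proof}

For $W\in\mm$ and $u\in\mm_A$, put
$$\varepsilon(u)=\Nm(1+u)-1-\Tr W^{(1)}\in A^\sigma.$$
We say that $u$ is a \emph{solution up to degree $j$} if the homogeneous components of $\varepsilon(u)$ of degree at most $j$ lie in $\varphi(S)$.

\begin{lemma}\label{lem:solve}
A solution up to degree $j$ can be changed in degrees greater than $j$ so that
\begin{equation}\label{eq:norm}
\Nm(1+u)=1+\Tr W^{(1)}+\varphi(\bar u).
\end{equation}
If all the degrees occurring in $W$ and in the initial $u$ are divisible by $d$, then this property can be preserved.
\end{lemma}
\begin{proof}
Write the component of $\varepsilon(u)$ of degree $j+1$ as $\varphi(f)+\Tr v$, with $v$ homogeneous of degree $j+1$. We take $v=0$ if this component vanishes. Replacing $u$ by $u-v$ changes $\varepsilon(u)$ by $-\Tr v$ plus terms of higher degree, so $u-v$ is a solution up to degree $j+1$. In the limit we get $\varepsilon(u)\in\varphi(S)$. Lemma~\ref{lem:tate} gives $\varepsilon(u)\equiv\varphi(\bar u)$ modulo $\Tr A$, hence $\varepsilon(u)=\varphi(\bar u)$. Under the divisibility assumption, corrections occur only in degrees divisible by $d$.
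\end{proof}

If $W\in\mm^e$, then $u=W^{(1)}$ is a solution up to degree $2e-1$. So \eqref{eq:norm} has a solution with $u\equiv W^{(1)}$ modulo $\mm_A^{2e}$.

\begin{definition}\label{def:sharp}
For $W\in\mm^{p+1}$, choose a solution $u\in\mm_A^{p+1}$ of \eqref{eq:norm}. We put $U=1+u$ and $W^\sharp=\bar u\in\mm^{p+1}$.
\end{definition}

The series $W^\sharp$ depends on the choice of $u$. Theorem~\ref{thm2} holds for every choice.

\subsection{The functor}\label{sec:functor}

Let $M\in\fl R_W$. The finite-dimensional space $M^{\otimes p}$ is an $A$-module, with $x_j^{(i)}$ acting on the $i$-th factor. The cyclic permutation of the factors, also denoted by $\sigma$, satisfies $\sigma\circ a=\sigma(a)\circ\sigma$ for $a\in A$. Let $z^{(i)}$ be the action of $z$ on the $i$-th factor, and put
$$Z=z^{(1)}+\dots+z^{(p)},\qquad \zeta=U\sigma-1-Z.$$
The operator $Z$ commutes with $A$ and with $\sigma$. We have $Z^p=\Tr W^{(1)}$ and $(U\sigma)^p=\Nm U$. So by \eqref{eq:norm},
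$$\zeta^p=\Nm U-1-\Tr W^{(1)}=\varphi(W^\sharp).$$
Moreover, $\zeta$ commutes with $\varphi(S)$.

\begin{definition}
Let $F(M)$ be $M^{\otimes p}$ considered as an $R_{W^\sharp}$-module, where $S$ acts through $\varphi$ and $z$ acts by $\zeta$. For a morphism $f$, put $F(f)=f^{\otimes p}$.
\end{definition}

This defines a functor $F\colon\fl R_W\to\fl R_{W^\sharp}$ with $F(0)=0$ and $F(\kk)\simeq\kk$. Since $c\in\kk$ acts on $F(M)$ as multiplication by $c^p$, we have $F(cf)=cF(f)$. In general $F(f+g)\ne F(f)+F(g)$.

\subsection{Verifying exactness}\label{sec:exact}

\begin{lemma}\label{lem:exact}
Let $0\to M'\to M\to M''\to0$ be an exact sequence in $\fl R_W$. Then the complex $F(M')\to F(M)\to F(M'')$ is perfect over $R_{W^\sharp}$.
\end{lemma}
\begin{proof}
Filter $M^{\otimes p}$ by the number of factors lying in $M'$. This filtration is preserved by $A$, $Z$ and $\sigma$. Its extreme graded pieces are $F(M')$ and $F(M'')$. So it suffices to show that the other pieces
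$$N=\bigoplus_{|I|=j}\ \bigotimes_{i\in I}M'\otimes\bigotimes_{i\notin I}M'',\qquad 0<j<p,$$
are perfect.

The cyclic group permutes the subsets $I$ freely. Let $N_0$ be the sum of the summands over a set of orbit representatives. Then $N=N_0\oplus\sigma N_0\oplus\dots\oplus\sigma^{p-1}N_0$, and each $\sigma^iN_0$ is preserved by $A$ and $Z$. For $0\le i<p$, the operator $\zeta^i$ maps $N_0$ into $N_0\oplus\dots\oplus\sigma^iN_0$. Its last component is $(U\sigma)^i$, which is a bijection onto $\sigma^iN_0$ because $U$ is a unit. By triangularity, the natural map
$$R_{W^\sharp}\otimes_SN_0=\bigoplus_{i=0}^{p-1}z^i\otimes N_0\longrightarrow N$$
is an isomorphism. Hence $N$ is perfect.
\end{proof}

\begin{lemma}\label{lem:free}
The module $F(\Lambda)$ is a direct sum of copies of $\Lambda$. In particular, it is perfect.
\end{lemma}
\begin{proof}
The ideal $\mm_A$ acts by zero on $\Lambda^{\otimes p}$. So $F(\Lambda)$ is a module over $\Lambda$, with $\zeta=(\sigma-1)-Z$. Give $\Lambda^{\otimes p}$ its grading by the total degree in the $z^{(i)}$. Then $\sigma-1$ preserves the degree and $Z$ raises it by one, so the component of $\zeta^{p-1}$ of highest degree is $\pm Z^{p-1}$. It follows that $\operatorname{rk}\zeta^{p-1}\ge\operatorname{rk}Z^{p-1}$.

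A linear change of variables shows that $\Lambda^{\otimes p}$ is free over $\kk[Z]/(Z^p)$. Thus $\operatorname{rk}Z^{p-1}=p^{p-1}$. So $\zeta$ has at least $p^{p-1}$ Jordan blocks of size $p$, and these fill the whole space.
\end{proof}

By Lemma~\ref{lem:exact}, the composition $\fl R_W\to\fl R_{W^\sharp}\to\Dsg(R_{W^\sharp})$ takes short exact sequences to cofibre sequences. By Lemma~\ref{lem:free}, it kills $\Lambda$. Assume from now on that both singularities are isolated. Proposition~\ref{prop:extend} then extends this composition to an exact functor of stable $\infty$-categories
$$\mathbf F\colon\Dsg(R_W)\to\Dsg(R_{W^\sharp}).$$
An exact functor is additive on the homotopy categories. The equality $F(c\cdot\mathrm{id})=c\cdot\mathrm{id}$ of natural transformations extends to $\mathbf F$ by the same proposition. So $\mathbf F$ is $\kk$-linear on the homotopy categories.

\subsection{The morphisms}\label{sec:morphisms}

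Since $\mathbf F(\kk)\simeq\kk$, we get a homomorphism of graded $\kk$-algebras $E_W\to E_{W^\sharp}$.

\begin{lemma}\label{lem:generators}
This homomorphism sends $\theta_i$ to $\theta_i$ for $1\le i\le n$, and $\theta_z$ to a non-zero multiple of $\theta_z$.
\end{lemma}
\begin{proof}
Let $M=\kk[x_i]/(x_i^2)$. Then $M^{\otimes p}$ is killed by $\mm_A^{p+1}$ and by $Z$, so $\zeta=\sigma-1$. The span of $1\otimes\dots\otimes1$ and $x_i\otimes\dots\otimes x_i$ is a submodule of $F(M)$ isomorphic to $\kk[x_i]/(x_i^2)$. The other monomials span a complementary submodule, which is free over $\Lambda$ and hence perfect. This proves the first claim.

For the second, put $L_j=\kk[z]/(z^j)$ for $0\le j\le p$. All the $F(L_j)$ are $\Lambda$-modules. For a sequence of $\Lambda$-modules, the intermediate graded pieces in the proof of Lemma~\ref{lem:exact} are free over $\Lambda$. Free $\Lambda$-modules are both projective and injective, so these pieces split off. In particular, after removing a free summand from $F(L_2)$, the complex $\kk\to F(L_2)\to\kk$ becomes an exact sequence
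$$0\to\kk\to N\to\kk\to0$$
of $\Lambda$-modules. Its class is $\mathbf F(\theta_z)$, and we must show that it does not split.

Let $\nu(X)$ be the dimension of a $\Lambda$-module $X$ after removing a maximal free summand. The function $\nu$ is subadditive in extensions, so $\nu(F(L_j))\le j$. The quotient $F(L_p)/F(L_2)$ is $F(L_{p-2})$ up to a free summand, so it has $\nu\le p-2$. On the other hand, $F(L_p)$ is free by Lemma~\ref{lem:free}, so this quotient is the cosyzygy of $N$ up to a free summand. If $N\simeq\kk^2$, the cosyzygy is $L_{p-1}^2$, which has $\nu=2(p-1)$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $I\subset E_{W^\sharp}$ be the ideal generated by the exterior variables of Lemma~\ref{lem:ext}. It is nilpotent, and its generators lie in the image of $E_W$ by Lemma~\ref{lem:generators}.

The algebra $E_W$ also surjects onto $E_{W^\sharp}/I$. For $p=2$ this quotient is $\kk[\theta_z^{\pm1}]$, and we use Lemma~\ref{lem:generators} again. For $p>2$ it is $\kk[\chi^{\pm1}]$, and the image of $\chi$ in it is a unit of degree $2$.

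Induction on the powers of $I$ now shows that $E_W\to E_{W^\sharp}$ is surjective. The graded components on both sides have dimension $2^n$, so this map is bijective.

Both categories are idempotent complete and are generated by $\kk$ as thick subcategories (see \S\ref{app:sg}). Hence $\mathbf F$ is fully faithful. Its essential image is a thick subcategory containing $\kk$, so $\mathbf F$ is an equivalence.
\end{proof}

\section{Non-isomorphic singularities}

This section proves Theorem~\ref{thm1}. In \S\ref{sec:leading} we compute the first terms of $W^\sharp$. In \S\ref{sec:polys} we choose the polynomials, and in \S\ref{sec:invariant} we construct an invariant that separates them. The proof is completed in \S\ref{sec:proof}.

From now on $\kk$ is algebraically closed. We put $d=5$ if $p=2$, and $d=p+2$ otherwise. Thus
$$p\nmid d,\qquad d\ge5,\qquad d\ge p+2,\qquad n\ge2d-1.$$

\subsection{The leading terms}\label{sec:leading}

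\begin{definition}
Let $W$ be a form of degree $d$, and $g$ a form of degree $pd$. A series $G\in S$ has \emph{type $(W,g)$} if all the degrees occurring in $G-W-g$ are multiples of $d$ greater than $pd$.
\end{definition}

\begin{prop}\label{prop:leading}
Let $W$ be a form of degree $d$ whose partial derivatives form a regular sequence, and let $h$ be a form of degree $pd$. For every $\lambda\in\kk^\times$ there is a series $G$ of type $(W,\,h-\lambda\delta(W))$ such that
$$\Dsg(R_{W+h})\simeq\Dsg(R_G)$$
as stable $\infty$-categories, $\kk$-linearly on the homotopy categories.
\end{prop}
\begin{proof}
\textit{Step 1 (the universal solution).} Apply Lemma~\ref{lem:solve} over $\FF_p$, with one variable $v$ and with the series $v$ in the role of $W$. We get $q\in\FF_p[[v^{(1)},\dots,v^{(p)}]]$ with linear part $v^{(1)}$ such that
$$\Nm(1+q)\equiv1+\Tr v^{(1)}+\Nm v^{(1)}$$
modulo terms of degree greater than $p$.

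\textit{Step 2 (the case $\lambda=1$).} For a sequence $(m_1,\dots,m_p)$ of terms of $W$, form the product $m_1^{(1)}\cdots m_p^{(p)}$. Let $D$ be the sum of these products over representatives of the cyclic orbits of non-constant sequences. Then $D$ has degree $pd$, and
$$\Tr D=\Nm W^{(1)}-\varphi(W),\qquad \bar D=\delta(W).$$
Put $u=q(W^{(1)},\dots,W^{(p)})+h^{(1)}-D$. Modulo terms of degree greater than $pd$,
\begin{align*}
\Nm(1+u)&\equiv1+\Tr W^{(1)}+\Nm W^{(1)}+\Tr h^{(1)}-\Tr D\\
&=1+\Tr(W+h)^{(1)}+\varphi(W).
\end{align*}
So $u$ is a solution up to degree $pd$ for the series $W+h$. Completing it by Lemma~\ref{lem:solve}, we obtain
$$(W+h)^\sharp=\bar q(W)+h-\delta(W)+\dots,$$
where the degrees of the omitted terms are multiples of $d$ greater than $pd$.

Since $\bar q(v)=v+\dots$ and $p\nmid d$, there is $e\in1+v\kk[[v]]$ with $\bar q(v\,e(v)^d)=v$. The change of variables $x_j\mapsto e(W)x_j$ takes $\bar q(W)$ to $W$. Hence it takes $(W+h)^\sharp$ to a series $G$ of type $(W,h-\delta(W))$.

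The initial forms of the partial derivatives of $W+h$ and of $G$ are the $\partial_iW$. So both singularities are isolated, and Theorem~\ref{thm2} applies.

\textit{Step 3 (rescaling).} Choose $c\in\kk$ with $c^{p-1}=\lambda$, and apply Step~2 to $cW$ and $ch$. Rescaling $z$ gives $R_{cG}\simeq R_G$ for every $G$. It remains to note that $c^{-1}\delta(cW)=\lambda\delta(W)$.
\end{proof}

\subsection{The polynomials}\label{sec:polys}

Consider two squarefree monomials of degree $d$ with exactly one common variable,
$$P=x_1x_2\cdots x_d,\qquad Q=x_dx_{d+1}\cdots x_{2d-1}.$$
For $s,t\in\kk$ put
$$W_0=\sum_{i=1}^{2d-1}x_i^d+sP+tQ,\qquad W=W_0+\sum_{i=2d}^nx_i^d,$$
and let $J=\kk[x_1,\dots,x_{2d-1}]/(\partial_1W_0,\dots,\partial_{2d-1}W_0)$ be the Jacobian ring of $W_0$. We fix \emph{non-zero} $s$ and $t$ such that
\begin{enumerate}
\item[(i)] the $\partial_iW_0$ form a regular sequence;
\item[(ii)] the monomials $P^jQ^{p-j}$, $0\le j\le p$, are linearly independent in $J$.
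\end{enumerate}
Such a choice exists. Both conditions hold for $s=t=0$, because the exponents in $P^jQ^{p-j}$ are at most $p\le d-2$. Condition (i) is open. Where it holds, the spaces $J_{pd}$ form a vector bundle, so (ii) is open there as well.

Let $\alpha,\beta$ be the exponent vectors of $P,Q$. The ring $J$ has a second grading, by the group
$$\Xi=(\ZZ/d)^{2d-1}/\langle\alpha,\beta\rangle.$$
Finally, let $\Phi=\{f^p\mid f\in J_d\}$. This is a linear subspace of $J_{pd}$.

\begin{lemma}\label{lem:delta}
The class of $\delta(W_0)$ in $J_{pd}$ does not lie in $\Phi$. Moreover, $\Phi$ has codimension at least two in $J_{pd}$.
\end{lemma}
\begin{proof}
Put $a=sP$ and $b=tQ$. The relations $x_i\partial_iW_0=0$ give
\begin{equation}\label{eq:jac}
x_i^d=-(\alpha_ia+\beta_ib)/d\quad\text{in }J.
\end{equation}
So we can compute $\delta(W_0)$ by substituting these expressions into \eqref{eq:delta} in the polynomial ring $\ZZ_{(p)}[a,b]$, and then reducing modulo $p$. After the substitution the terms add up to zero, and \eqref{eq:delta} becomes
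$$-\frac1p\Bigl(a^p+b^p+\sum_i\bigl(-(\alpha_ia+\beta_ib)/d\bigr)^p\Bigr).$$
Only $i=d$ contributes mixed monomials. The coefficient of $a^{p-1}b$ is $-(-d)^{-p}$, which is a unit modulo $p$. By (ii), $\delta(W_0)$ is not in the span of $P^p$ and $Q^p$.

Suppose that $\delta(W_0)=f^p$ with $f\in J_d$. The element $\delta(W_0)$ has $\Xi$-degree zero, and multiplication by $p$ is bijective on $\Xi$. So we may replace $f$ by its component of $\Xi$-degree zero.

Consider a monomial of degree $d$ with exponent vector congruent to $j\alpha+l\beta$ modulo $d$, where $0\le j,l<d$. It satisfies $(d-1)(j+l)\le d$, hence $j+l\le1$. So it is $P$, $Q$ or one of the $x_i^d$. By \eqref{eq:jac}, $f$ lies in the span of $P$ and $Q$. Then $f^p$ lies in the span of $P^p$ and $Q^p$, which is a contradiction.

The Hilbert series of $J$ is $(1+\tau+\dots+\tau^{d-2})^{2d-1}$. Its coefficients are symmetric and strictly increase up to the middle. Both $pd$ and its complementary degree $(2d-1)(d-2)-pd\ge(d-1)(d-2)$ are at least $d+2$. Therefore
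$$\dim J_{pd}\ge\dim J_d+2\ge\dim\Phi+2.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:aut}
The group of graded $\kk$-algebra automorphisms of $J$ is finite modulo scalars.
\end{lemma}
\begin{proof}
This group is the stabilizer in $\mathrm{GL}_{2d-1}$ of the span $\Sigma$ of the $\partial_iW_0$. It suffices to show that every linear vector field preserving $\Sigma$ is a multiple of the Euler field.

Such fields form a $\Xi$-graded space. A non-zero element of $\langle\alpha,\beta\rangle$ has at least $d\ge5$ non-zero coordinates. So the variables have distinct $\Xi$-degrees, and the fields $x_j\partial_i$ with $i\ne j$ have distinct non-zero $\Xi$-degrees. Hence we may treat each of these fields separately from the others and from the diagonal fields.

Given $i\ne j$, choose $l\ne i$ such that $x_ix_l$ divides $P$ or $Q$. It divides only one of them. Then $x_j\partial_i(\partial_lW_0)$ is a non-zero multiple of a monomial involving at least three variables. Every non-zero element of $\Sigma$ contains a pure power of a variable, so $x_j\partial_i$ does not preserve $\Sigma$.

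Suppose that $\sum c_ix_i\partial_i$ preserves $\Sigma$. The $\partial_iW_0$ have distinct $\Xi$-degrees, so each of them is an eigenvector. Comparing its terms gives $dc_i=\sum_l\alpha_lc_l$ for $i\le d$, and $dc_i=\sum_l\beta_lc_l$ for $i\ge d$. Hence all the $c_i$ are equal.
\end{proof}

\subsection{The invariant}\label{sec:invariant}

Let $G$ be a series of type $(W,g)$, with $W$ as in \S\ref{sec:polys}. The Tjurina algebra of $R_G$ is
$$T_G=S[z]/(z^p-G,\,\partial_1G,\dots,\partial_nG).$$
It depends only on the abstract ring $R_G$. Indeed, since $\kk$ is perfect, the module $\Omega_{R_G/\ZZ}$ has generators $dx_1,\dots,dx_n,dz$ and the single relation $dG=0$. So $T_G$ is the quotient of $R_G$ by the $n$-th Fitting ideal of this module.

Let $\nn$ be the maximal ideal of $T_G$. The initial forms of the defining equations form a regular sequence, so
$$\gr_\nn T_G=\kk[x_1,\dots,x_n,z]/(z^p,\,\partial_1W,\dots,\partial_nW).$$
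Let $\pi\colon\gr_\nn T_G\to J$ be the quotient by $z,x_{2d},\dots,x_n$.

\begin{lemma}\label{lem:kernel}
The kernel of $\pi$ is generated by the linear forms $\ell$ with $\ell^{d-1}=0$.
\end{lemma}
\begin{proof}
The elements $z,x_{2d},\dots,x_n$ have this property. Conversely, it suffices to show that a linear form $\ell$ in $x_1,\dots,x_{2d-1}$ satisfying $\ell^{d-1}=\sum c_i\partial_iW_0$ is zero. Since $(d-1)!=0$ in $\kk$, the left-hand side contains no squarefree monomials. The squarefree monomials $P/x_i$ and $Q/x_i$ on the right-hand side are all distinct, and each $\partial_iW_0$ contains at least one of them. So all the $c_i$ vanish.
\end{proof}

\begin{definition}
Let $V_G\subset J_{pd}$ be the image, under $\nn^{pd}\to\nn^{pd}/\nn^{pd+1}\xrightarrow{\pi}J_{pd}$, of the set of $p$-th powers in $T_G$ that lie in $\nn^{pd}$.
\end{definition}

By Lemma~\ref{lem:kernel}, a ring isomorphism $T_G\simeq T_{G'}$ induces a graded ring automorphism of $J$ taking $V_G$ to $V_{G'}$. This automorphism is semilinear over $\kk$, and it is linear if the isomorphism is.

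\begin{lemma}\label{lem:V}
We have $V_G=\Phi+\kk\cdot\pi(g)$.
\end{lemma}
\begin{proof}
The degree of $g$ is divisible by $p$, so $\sum x_i\partial_iG\equiv d\cdot W$ modulo $\mm^{pd+1}$. Hence in $T_G$ we have $W\in\nn^{pd+1}$ and $G\equiv g$ modulo $\nn^{pd+1}$. For $a_0,\dots,a_{p-1}\in S$ this gives
$$\Bigl(\sum a_iz^i\Bigr)^p=\sum a_i^pG^i\equiv a_0^p+a_1(0)^p\,g\pmod{\nn^{pd+1}}.$$
This element lies in $\nn^{pd}$ if and only if $a_0^p$ does. Taking $a_0$ to be a form of degree $d$ and $a_1$ a constant, we get $V_G\supset\Phi+\kk\cdot\pi(g)$.

Conversely, let $a_0^p\in\nn^{pd}$. The algebra $T_G$ is $\ZZ/d$-graded by $\deg x_i=1$ and $\deg z=0$, and the powers of $\nn$ are homogeneous. Only the component of $a_0^p$ of degree $0$ modulo $d$ contributes to $J_{pd}$. Since $p\nmid d$, this component is $b^p$, where $b$ is the part of $a_0$ in degrees divisible by $d$. The series $b$ has no constant term. So the image of $b^p$ in $J_{pd}$ is the $p$-th power of its component of degree $d$, which lies in $\Phi$.
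\end{proof}

\subsection{The proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Note that $\pi(\delta(W))=\delta(W_0)$.

(a) By Lemma~\ref{lem:delta}, there is a form $h$ of degree $pd$ in $x_1,\dots,x_{2d-1}$ such that $h$ and $\delta(W_0)$ are linearly independent in $J_{pd}/\Phi$. For $\lambda\in\kk^\times$, let $G_\lambda$ be the series given by Proposition~\ref{prop:leading}, and put $R_\lambda=R_{G_\lambda}$. All the categories $\Dsg(R_\lambda)$ are equivalent to $\Dsg(R_{W+h})$. By Lemma~\ref{lem:V},
$$V_{G_\lambda}=\Phi+\kk\cdot\bigl(h-\lambda\delta(W_0)\bigr),$$
and these subspaces are pairwise distinct.

If two of the $R_\lambda$, or only their Tjurina algebras, are isomorphic over $\kk$, then the corresponding subspaces lie in one orbit of the group of graded $\kk$-algebra automorphisms of $J$. Scalars preserve every subspace of $J_{pd}$, so these orbits are finite by Lemma~\ref{lem:aut}.

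(b) Apply Proposition~\ref{prop:leading} with $h=0$ and $\lambda=1$. We get $\Dsg(R_W)\simeq\Dsg(R_G)$, where $R_W$ is weighted homogeneous and $G$ has type $(W,-\delta(W))$. By Lemmas~\ref{lem:delta} and~\ref{lem:V}, we have $\dim V_W=\dim\Phi$ and $\dim V_G=\dim\Phi+1$. A semilinear automorphism preserves dimensions, so the rings $R_W$ and $R_G$ are not isomorphic.
\end{proof}

\appendix

\section{Functors out of categories of singularities}

Here we collect the categorical facts used in Section~2. Derived categories and their Verdier quotients are understood as stable $\infty$-categories.

\subsection{The universal property}

\begin{theorem}[{\cite[\S7.4]{BCKW}, see also \cite{Kle}}]\label{thm:universal}
Let $\mathcal E$ be a small exact category and $\mathcal D$ a stable $\infty$-category. Restriction along $\mathcal E\to\Db(\mathcal E)$ is an equivalence from the $\infty$-category of exact functors $\Db(\mathcal E)\to\mathcal D$ to that of the functors $\mathcal E\to\mathcal D$ which preserve the zero object and pushouts along admissible monomorphisms.
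\end{theorem}

Since $\mathcal D$ is stable, a square in it is a pushout exactly when it induces an equivalence on cofibres. So the pushout condition is equivalent to asking that short exact sequences go to cofibre sequences.

\subsection{Reduction to modules of finite length}\label{app:sg}

Let $R=R_W$ have an isolated singularity. The homotopy category of $\Dsg(R)$ is the stable category of maximal Cohen--Macaulay modules \cite{Buc}. It is idempotent complete because $R$ is complete. It is generated by $\kk$ as a thick subcategory (see \cite{Dyc} or \cite{Orl11}).

\begin{prop}\label{prop:extend}
Let $\mathcal D$ be an idempotent complete stable $\infty$-category. Restriction identifies exact functors $\Dsg(R)\to\mathcal D$, together with their natural transformations, with those functors $\fl R\to\mathcal D$ which send $0$ and $\Lambda$ to zero and send short exact sequences to cofibre sequences.
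\end{prop}
\begin{proof}
By the Artin--Rees lemma, $\Db(\fl R)$ is a full subcategory of $\Db(\mathrm{mod}\,R)$. Let $\mathcal P\subset\Db(\fl R)$ be the thick subcategory generated by $\Lambda$. It consists of perfect complexes. It contains the modules $K_j=R/(x_1^j,\dots,x_n^j)$, since they are filtered by copies of $\Lambda$.

Let $C$ be a perfect complex and let $X\in\Db(\fl R)$. Since $X$ coincides with its local cohomology, we have
$$\Hom(C,X)=\varinjlim_j\Hom(C\otimes_RK_j,X).$$
Thus every morphism $C\to X$ factors through an object of $\mathcal P$. By Verdier's criterion, the functor $\Db(\fl R)/\mathcal P\to\Dsg(R)$ is fully faithful. Its image contains $\kk$, so $\Dsg(R)$ is the idempotent completion of $\Db(\fl R)/\mathcal P$ (compare \cite{Orl11}).

The claim now follows from Theorem~\ref{thm:universal} and the universal properties of the Verdier quotient and of the idempotent completion.
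\end{proof}

\end{document}
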